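\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainlemma*}{Main Lemma}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Chunaev--Mateu--Tolsa theorem]
{A short proof that the kernel $(\Re z)^3/|z|^4$\\ controls the Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chunaev, Mateu and Tolsa proved that, for measures with linear growth in the
plane, the $L^2$-norm of the singular integral with kernel $(\Re z)^3/|z|^4$
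controls that of the Cauchy transform. Their argument rests on a corona
decomposition. We deduce the theorem from one algebraic identity and the
Cauchy--Schwarz inequality. The proof gives explicit constants, works for each
truncation separately, and covers all the kernels
$$
k_t(z)=\frac{(\Re z)^3}{|z|^4}+t\,\frac{\Re z}{|z|^2}
\qquad\text{with}\quad |4t+3|>\sqrt7 .
$$
\end{abstract}

\maketitle

\section{Introduction and Theorems}

This note concerns the \textit{singular integral operators} (\textit{SIOs})
generated by the kernels
\begin{equation}\label{kt}
k_t(z):=\frac{(\Re z)^3}{|z|^4}+t\,\frac{\Re z}{|z|^2},\quad t\in\R,
\qquad k_\infty(z):=\frac{\Re z}{|z|^2},\qquad z\in\C\setminus\{0\}.
\end{equation}
Our goal is an elementary proof of the main theorem of Chunaev, Mateu and Tolsa
\cite{ChMT}, which compares $k_\infty$ with $k_0$.

Let us fix the terminology. All measures are positive, locally finite and Borel,
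and $B(z,r)$ is the open disc of radius $r$ about $z$. A measure $\mu$ on $\C$ has
\textit{$C_*$-linear growth} if
$$
\mu(B(z,r))\le C_*r\qquad\text{whenever } z\in\spt\mu \text{ and } r>0 .
$$
For a kernel $K$ and $\ve>0$ we put
$$
T_{K,\ve}f(z):=\int_{|z-\zeta|\ge\ve}K(z-\zeta)f(\zeta)\,d\mu(\zeta).
$$
The SIO $T_K$ is called \textit{$L^2(\mu)$-bounded} when the norms of these
operators in $L^2(\mu)$ have a bound independent of $\ve$. The choice $K(z)=1/z$
gives the \textit{Cauchy transform}.

The family (\ref{kt}) serves as a test for the following question. Let $E$ be a
Borel set with $0<\mathcal H^1(E)<\infty$. For which $t$ is it true that
$$
T_{k_t}\text{ \textit{is} }L^2(\mathcal H^1\lfloor E)\text{\textit{-bounded}}
\quad\Rightarrow\quad E\text{ \textit{is rectifiable}}\,? \eqno{(A)}
$$
For $t=\infty$, as for the Cauchy transform, this is the theorem of David and
L\'eger \cite{L}, preceded in the Ahlfors--David regular case by Mattila, Melnikov
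and Verdera \cite{MMV}. Chousionis, Mateu, Prat and Tolsa \cite{CMPT} proved $(A)$
for $t=0$, Chunaev \cite{Ch} for $t\le-2$ and $t>0$, and Chunaev, Mateu and Tolsa
\cite{ChMT0} for $-2<t<-\sqrt2$. On the negative side, the constructions of
Huovinen \cite{H} and of Jaye and Nazarov \cite{JN} show that
$$
(A)\text{ \textit{fails for} } t=-1\text{ \textit{and for} } t=-\tfrac34. \eqno{(B)}
$$

Small negative $t$ were reached in \cite{ChMT}. The main result there
(Theorem~1) provides absolute constants $t_0,c>0$ such that
$$
\sup_{\ve>0}\|T_{k_\infty,\ve}1\|_{L^2(\mu)}\le
t_0^{-1}\sup_{\ve>0}\|T_{k_0,\ve}1\|_{L^2(\mu)}+c\,C_*\sqrt{\mu(\C)} \eqno{(C)}
$$
for all finite measures $\mu$ with $C_*$-linear growth. It is obtained from a corona
decomposition on the David--Mattila lattice, which requires several stopping
conditions, the construction of Lipschitz graphs and a packing estimate. We know
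of no other proof in the literature. We prove $(C)$ in the following stronger form.

\begin{theorem}\label{th1}
Let $t_0:=(3-\sqrt7)/4=0.0885\ldots$ If $\mu$ is a finite measure with $C_*$-linear
growth, then for every $\ve>0$
\begin{equation}\label{main0}
\|T_{k_\infty,\ve}1\|_{L^2(\mu)}\le
t_0^{-1}\|T_{k_0,\ve}1\|_{L^2(\mu)}+5\,C_*\sqrt{\mu(\C)} .
\end{equation}
More generally, if $t\in\R$ and $\delta:=\frac14\bigl(|4t+3|-\sqrt7\bigr)>0$, then
\begin{equation}\label{maint}
\|T_{k_\infty,\ve}1\|_{L^2(\mu)}\le
\delta^{-1}\|T_{k_t,\ve}1\|_{L^2(\mu)}+\sqrt{\tfrac{3}{2\delta}}\;C_*\sqrt{\mu(\C)} .
\end{equation}
\end{theorem}

The proof of Theorem~\ref{th1} relies on no outside result. Together with the $T1$
theorem it yields the next statement, which contains \cite[Theorem 2]{ChMT}.

\begin{theorem}\label{th2}
Suppose that $|4t+3|>\sqrt7$; in particular, $t$ may be any number in $(-t_0,0)$.
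For every measure $\mu$ with linear growth, the $L^2(\mu)$-boundedness of $T_{k_t}$
implies that of the Cauchy transform.
\end{theorem}

The consequences for rectifiability are collected in Section~\ref{sec-cor}.

\begin{remark}
We use the symmetrization method of Melnikov \cite{M} and Melnikov and Verdera
\cite{MV}. The closest earlier argument is that of \cite{ChMT0}. There a pointwise
inequality shows that $T_{k_0}1$ is at most $\sqrt2$ times as large as
$T_{k_\infty}1$ in $L^2(\mu)$, up to an admissible error, and the triangle
inequality then settles $|t|>\sqrt2$. We make a comparison of the same kind, but
centred at $t=-\frac34$ instead of $t=0$. Set
$$
\kappa(z):=\frac1z,\qquad h(z):=\frac{\bar z}{z^2};
$$
the second kernel is the one studied in \cite{JN}. Since
$4\cos^3\theta=\cos3\theta+3\cos\theta$,
\begin{equation}\label{split}
4k_t=\Re h+(4t+3)\Re\kappa .
\end{equation}
We shall see that, up to admissible errors, $T_h1$ is at most $\sqrt7$ times as
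large as $T_\kappa1$, and that this comparison survives the passage to real parts.
Thus $(C)$ holds because $\sqrt7<3$.
\end{remark}

\begin{remark}
The condition $|4t+3|>\sqrt7$ means that $t>-t_0$ or
$t<-(3+\sqrt7)/4=-1.4114\ldots$, so it includes all $t\ge0$ and all $t\le-\sqrt2$.
By $(B)$ some restriction on $t$ is needed, but we do not claim that this one is
optimal.
\end{remark}

\section{Notation and definitions}

\subsection{Constants}
When a finite measure $\mu$ with $C_*$-linear growth is given, we abbreviate
$$
M:=C_*\sqrt{\mu(\C)},\qquad \|\cdot\|:=\|\cdot\|_{L^2(\mu)},\qquad
\mu^3:=\mu\times\mu\times\mu .
$$

\subsection{Curvature and permutations of two kernels}
Let $z_1,z_2,z_3\in\C$ be distinct. The sides of the triangle that they span are
$$
u_1:=z_2-z_3,\qquad u_2:=z_3-z_1,\qquad u_3:=z_1-z_2,
$$
so that $u_1+u_2+u_3=0$. If $S$ is the area of this triangle, its \textit{Menger
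curvature} is
$$
c(z_1,z_2,z_3):=\frac{4S}{|u_1u_2u_3|}.
$$
For two odd complex-valued kernels $K$ and $L$ we define the \textit{permutations}
\begin{equation}\label{perm}
p_{K,L}(z_1,z_2,z_3):=\sum_{\sigma\in\mathfrak S_3}
K(z_{\sigma(1)}-z_{\sigma(2)})\,L(z_{\sigma(1)}-z_{\sigma(3)})
=-\sum_{i\ne j}K(u_i)L(u_j),
\end{equation}
the last sum being over the six ordered pairs of distinct indices. This expression
is bilinear in $K$ and $L$; no complex conjugation is implied. Finally, let
$$
\Delta_\ve:=\{(z_1,z_2,z_3)\in\C^3:\ |z_i-z_j|\ge\ve\text{ for all }i\ne j\}.
$$

The following is the Melnikov--Verdera formula \cite{MV}, written for two kernels.
We include the proof to make clear that the permutations need not be non-negative.

\begin{lemma}\label{lemMV}
Let $K$ and $L$ be odd Borel kernels with $|K(z)|,|L(z)|\le1/|z|$, and let $\mu$ be
a finite measure with $C_*$-linear growth. Then for every $\ve>0$
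$$
\left|\int (T_{K,\ve}1)(T_{L,\ve}1)\,d\mu
-\frac16\int_{\Delta_\ve}p_{K,L}\,d\mu^3\right|\le2M^2 .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem, the first integral equals the $\mu^3$-integral of the bounded
function $K(z_1-z_2)L(z_1-z_3)$ over the disjoint union of $\Delta_\ve$ and
$$
N_\ve:=\{|z_1-z_2|\ge\ve,\ |z_1-z_3|\ge\ve,\ |z_2-z_3|<\ve\}.
$$
The set $\Delta_\ve$ is invariant under permutations of the variables, so it
contributes exactly $\frac16\int_{\Delta_\ve}p_{K,L}\,d\mu^3$. On $N_\ve$ we bound
the modulus of the integrand by $\frac12(|z_1-z_2|^{-2}+|z_1-z_3|^{-2})$. As $N_\ve$
is symmetric in $z_2$ and $z_3$, its contribution is at most
$$
\int_{N_\ve}\frac{d\mu^3}{|z_1-z_2|^2}\le
\int\mu(B(z_2,\ve))\int_{|z_1-z_2|\ge\ve}\frac{d\mu(z_1)}{|z_1-z_2|^2}\;d\mu(z_2)
$$
in modulus. For $z_2\in\spt\mu$ we have $\mu(B(z_2,\ve))\le C_*\ve$, while the inner
integral does not exceed $\int_\ve^\infty2r^{-3}\mu(B(z_2,r))\,dr\le2C_*/\ve$.
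\end{proof}

\section{Main Lemma and proofs of Theorems}

Everything follows from the pointwise statement below, proved in
Section~\ref{sec-proof}.

\begin{mainlemma*}
Let $\kappa(z)=1/z$ and $h(z)=\bar z/z^2$. At every triple of distinct points,
\begin{equation}\label{ML1}
p_{\kappa,\kappa}=0,\qquad p_{h,\kappa}=0,
\end{equation}
and, with $c=c(z_1,z_2,z_3)$ and $\omega_j:=\bar u_j/u_j$,
\begin{equation}\label{ML2}
p_{\kappa,\bar\kappa}=c^2,\qquad
p_{h,\bar h}=\bigl(|\omega_1+\omega_2+\omega_3|^2-2\bigr)\,c^2\le7c^2 .
\end{equation}
\end{mainlemma*}

The first identity in (\ref{ML1}) is classical, and the first one in (\ref{ML2}) is
Melnikov's \cite{M}.

\subsection{Proof of Theorem~\ref{th1}}
Fix $\ve>0$ and consider the bounded functions $f:=T_{\kappa,\ve}1$ and
$g:=T_{h,\ve}1$. By (\ref{split}), the two norms to be compared are
$$
X:=\|T_{k_\infty,\ve}1\|=\|\Re f\|,\qquad
Y:=\|T_{k_t,\ve}1\|=\tfrac14\|\Re g+(4t+3)\Re f\| .
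$$
Lemma~\ref{lemMV} turns (\ref{ML1}) into
\begin{equation}\label{orth}
\left|\int f^2\,d\mu\right|\le2M^2,\qquad\left|\int fg\,d\mu\right|\le2M^2,
\end{equation}
and (\ref{ML2}) into
\begin{equation}\label{seven}
\|g\|^2\le\frac76\int_{\Delta_\ve}c^2\,d\mu^3+2M^2\le7\|f\|^2+16M^2 .
\end{equation}

We now pass to real parts. Since $|f|^2=2(\Re f)^2-\Re(f^2)$, the first bound in
(\ref{orth}) gives
\begin{equation}\label{fX}
\|f\|^2\le2X^2+2M^2 .
\end{equation}
Combining this with (\ref{seven}), we get
$$
\|f\|\,\|g\|\le\frac{7\|f\|^2+\|g\|^2}{2\sqrt7}
\le\frac{28X^2+44M^2}{2\sqrt7}\le2\sqrt7\,X^2+10M^2 .
$$
Since $2\Re f\,\Re g=\Re(f\bar g)+\Re(fg)$, the second bound in (\ref{orth}) now gives
$$
\left|\int\Re f\,\Re g\,d\mu\right|\le\tfrac12\|f\|\,\|g\|+M^2\le\sqrt7\,X^2+6M^2 .
$$
Therefore, by the Cauchy--Schwarz inequality,
$$
4XY\ge\left|\int\Re f\,\bigl(\Re g+(4t+3)\Re f\bigr)\,d\mu\right|
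\ge\bigl(|4t+3|-\sqrt7\bigr)X^2-6M^2 .
$$
In other words, $X^2\le\delta^{-1}YX+\frac3{2\delta}M^2$. For non-negative numbers,
$X^2\le aX+b^2$ implies $X\le a+b$, and (\ref{maint}) follows. If $t=0$, then
$\delta=t_0$ and $\frac3{2\delta}=3(3+\sqrt7)<25$, which gives (\ref{main0}). \qed

\subsection{Proof of Theorem~\ref{th2}}
We localize as in \cite{ChMT0,ChMT}. The $T1$ theorem for the Cauchy transform
(\cite{NTV,T99}; see also \cite[Chapter 3]{Tbook}) reads as follows:
\textit{if $\mu$ has linear growth and there is a constant $C$ such that
$$
\int_Q|T_{\kappa,\ve}\chi_Q|^2\,d\mu\le C\mu(Q)
$$
for all squares $Q$ and all $\ve>0$, then the Cauchy transform is
$L^2(\mu)$-bounded.}

Let $\mu$ have $C_*$-linear growth, and let $N$ bound the norms of the operators
$T_{k_t,\ve}$ in $L^2(\mu)$. The measure $\mu\lfloor Q$ is finite and has
$C_*$-linear growth. Applying (\ref{fX}) and (\ref{maint}) to it, we obtain
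$$
\int_Q|T_{\kappa,\ve}\chi_Q|^2\,d\mu\le
2\Bigl(\delta^{-1}N+\sqrt{\tfrac3{2\delta}}\,C_*\Bigr)^2\mu(Q)+2C_*^2\,\mu(Q),
$$
which is the required condition. \qed

\section{Other corollaries}\label{sec-cor}

The first corollary treats the known positive cases of $(A)$ with finite $t$ by a
single reduction to the Cauchy transform.

\begin{corollary}
The implication $(A)$ holds whenever $|4t+3|>\sqrt7$.
\end{corollary}

\begin{proof}
A set of finite length has finite upper density $\mathcal H^1$-almost everywhere.
Hence the Borel sets
$$
E_n:=\{z\in E:\ \mathcal H^1(E\cap B(z,r))\le nr\text{ for all }r>0\},\qquad n\ge1,
$$
cover $\mathcal H^1$-almost all of $E$. Each measure $\mu_n:=\mathcal H^1\lfloor E_n$
has linear growth, and $T_{k_t}$ is $L^2(\mu_n)$-bounded by restriction. By
Theorem~\ref{th2}, so is the Cauchy transform. The David--L\'eger theorem \cite{L},
that is, $(A)$ for the Cauchy transform, shows that each $E_n$ is rectifiable.
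\end{proof}

We can also recover the inequality from which $(C)$ is derived in \cite{ChMT}. Put
$p_t:=\frac12p_{k_t,k_t}$. The functions $p_0$ and $p_\infty$ are non-negative by
\cite[Proposition 2.1]{CMPT}; denote their $\mu^3$-integrals by $p_0(\mu)$ and
$p_\infty(\mu)$.

\begin{corollary}\label{cor2}
There is an absolute constant $C$ such that every finite measure $\mu$ with
$C_*$-linear growth satisfies
$$
p_\infty(\mu)\le2t_0^{-2}\,p_0(\mu)+C\,C_*^2\,\mu(\C).
$$
\end{corollary}

\begin{proof}
By (\ref{main0}), $\|T_{k_\infty,\ve}1\|^2\le2t_0^{-2}\|T_{k_0,\ve}1\|^2+50M^2$. Apply
Lemma~\ref{lemMV} to both sides and let $\ve\to0$, using monotone convergence.
\end{proof}

\begin{remark}
Corollary~\ref{cor2} has no pointwise counterpart: at the triple $(0,x,i)$ with
$x>0$ one has $p_0/p_\infty=x^2/(1+x^2)$, which tends to $0$ with $x$. Our proof
avoids this obstacle because it needs only an \textit{upper} bound for
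permutations. The lower bound for $\|T_{k_0,\ve}1\|$ appears after integration,
from the Cauchy--Schwarz inequality in $L^2(\mu)$.
\end{remark}

\section{Proof of Main Lemma}\label{sec-proof}

The kernels $\kappa$ and $h$ are the first two Taylor coefficients in
\begin{equation}\label{taylor}
\frac1{z-s\bar z}=\kappa(z)+s\,h(z)+O(s^2),\qquad s\to0 .
\end{equation}
The plan is to write Melnikov's identity with $z$ and $\bar z$ replaced by
independent variables, apply it to this deformed Cauchy kernel, and compare
coefficients.

\begin{lemma}\label{lemalg}
If $a_j$ and $b_j$ are non-zero complex numbers with
$a_1+a_2+a_3=b_1+b_2+b_3=0$, then
\begin{equation}\label{alg}
\sum_{i\ne j}\frac1{a_ib_j}=\frac{(a_1b_2-a_2b_1)^2}{a_1a_2a_3\,b_1b_2b_3}.
\end{equation}
\end{lemma}

\begin{proof}
For each fixed $j$ we have $\sum_{i:\,i\ne j}1/a_i=-a_j^2/(a_1a_2a_3)$. Hence the
left hand side of (\ref{alg}), multiplied by $a_1a_2a_3\,b_1b_2b_3$, equals
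\begin{align*}
-b_1b_2b_3\sum_{j=1}^3\frac{a_j^2}{b_j}
&=(b_1+b_2)(a_1^2b_2+a_2^2b_1)-b_1b_2(a_1+a_2)^2\\
&=(a_1b_2-a_2b_1)^2.\qedhere
\end{align*}
\end{proof}

Now fix a triple of distinct points and let $D:=u_1\bar u_2-u_2\bar u_1$. This
number is purely imaginary and $|D|=4S$, so that
\begin{equation}\label{Dc}
-D^2=c^2\,|u_1u_2u_3|^2 .
\end{equation}
Let $s,r\in(-1,1)$. We apply Lemma~\ref{lemalg} twice, both times with
$$
a_j:=u_j-s\bar u_j=u_j(1-s\omega_j).
$$

First take $b_j:=u_j$. Then $a_1b_2-a_2b_1=sD$, so the right hand side of
(\ref{alg}) is $O(s^2)$. By (\ref{perm}) and (\ref{taylor}), the left hand side is
$-p_{\kappa,\kappa}-s\,p_{h,\kappa}+O(s^2)$. This proves (\ref{ML1}).

Next take $b_j:=\bar u_j-ru_j=\bar u_j(1-r\bar\omega_j)$. Then
$a_1b_2-a_2b_1=(1-sr)D$, and (\ref{alg}) and (\ref{Dc}) give
$$
-\sum_{i\ne j}\frac1{(u_i-s\bar u_i)(\bar u_j-ru_j)}
=c^2\,\frac{(1-sr)^2}{\prod_{j=1}^3(1-s\omega_j)(1-r\bar\omega_j)} .
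$$
Expand both sides in powers of $s$ and $r$. On the left, by (\ref{perm}),
(\ref{taylor}) and the complex conjugate of (\ref{taylor}), the constant term is
$p_{\kappa,\bar\kappa}$ and the coefficient of $sr$ is $p_{h,\bar h}$. On the right,
they are $c^2$ and $c^2\bigl(|\omega_1+\omega_2+\omega_3|^2-2\bigr)$, respectively.
Since $|\omega_j|=1$, the last factor is at most $9-2=7$. This proves (\ref{ML2}).
\qed

\end{document}
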